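\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Nodal deficiency as a Morse index]{Nodal deficiency of graph
eigenvectors as a Morse index: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the discrete Schr\"odinger operator on a finite connected
graph. Berkolaiko, Raz and Smilansky showed that a generic $n$-th
eigenvector with $\nu$ nodal domains determines a critical point of an
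energy functional on a manifold of equipartitions, and that the Morse
index of this point is the nodal deficiency $n-\nu$. We give a short
proof of their theorem. One function is expanded to second order in two
systems of coordinates. Its index is seen to be $n-1$ in the first, and
the index of the energy plus $\nu-1$ in the second. The proof needs no
reduction to trees, no interlacing, no earlier nodal theorem and no
formula for the Hessian of the energy. It applies equally to multiple
eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

By Sturm's oscillation theorem, the zeros of the $n$-th eigenfunction of
a Sturm--Liouville operator divide the interval into exactly $n$ parts.
In higher dimensions only Courant's inequality $\nu\le n$ for the number
$\nu$ of nodal domains remains true. The same inequality holds for
generic eigenvectors on a discrete graph \cite{DGLS}, with equality on
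trees \cite{Fied}. The difference $n-\nu$ is called the nodal
deficiency.

Helffer, Hoffmann-Ostenhof and Terracini \cite{HHT} related
eigenfunctions of zero deficiency to partitions of minimal energy. The
other eigenfunctions were later found to be saddle points of the energy,
once it is restricted to equipartitions, that is, to partitions whose
parts all have the same ground state energy. The Morse index $\mu$ of
the saddle is
\begin{equation}\label{eq:main}
  \mu=n-\nu .
\end{equation}
This was proved for metric graphs in \cite{BBRS}, for domains in $\R^d$
in \cite{BKS} (see also \cite{BCCM}), and for discrete graphs by
Berkolaiko, Raz and Smilansky \cite[Theorem 4.3]{BRS}. The last of these
results is our subject. Menzel \cite{Men} has recently extended it to
partitions which are not bipartite.

The proof in \cite{BRS} has three stages. The theorems of Weyl, Fiedler
and Courant are first combined to show that $n=\nu$ when the nodal
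domains are linked as a tree. The equipartitions are then parametrized
by removing edges until this is the case. Finally the edges are restored
one at a time, and the number of maxima met on the way is identified
with $\mu$ by an argument from \cite{BBRS}. Today the last stage could
be replaced by the lateral perturbation theorem of Berkolaiko and
Kuchment \cite{BK}, which computes the Hessian of an eigenvalue as a
Schur complement and derives its index from Haynsworth's formula. That
theorem requires a simple eigenvalue of the perturbed operator, whereas
the energy of an equipartition is a $\nu$-fold eigenvalue, so it does
not remove the first two stages. Direct proofs \cite{CdV,BBG} are known
for the related nodal--magnetic theorem \cite{B13}, which concerns a
different functional and counts sign changes instead of domains.

The proof given here avoids all three stages. We regard the quadratic
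form of the partitioned graph as a function of the vector and of the
partition parameters together, and find its index in two ways. This
device is taken from Berkolaiko's proof of the nodal--magnetic theorem
\cite[Section 5]{B13}, the closest earlier argument known to us. There
the graph is cut to a spanning tree, a simple eigenvalue of the tree is
followed, and Fiedler's theorem locates it in the spectrum. The new
element is to work at the $\nu$-fold ground state of the disconnected
graph. The squared norms of the vector on the domains then act as
Lagrange multipliers for the $\nu-1$ equipartition conditions. Each
condition, paired with its multiplier, contributes one negative square,
as in the classical count for a bordered Hessian. This gives
$n-1=\mu+(\nu-1)$, which is \eqref{eq:main}.

Section~\ref{sec:def} fixes the notation and lists the textbook facts we
use. Section~\ref{sec:ham} describes the parameter dependent
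Hamiltonian. The theorem is stated and proved in Section~\ref{sec:main},
where the nodal bounds which served as input in \cite{BRS} are obtained
as a corollary.

\section{Definitions and background}\label{sec:def}

Let $G$ be a finite, simple, connected graph with vertices $1,\dots,V$.
A \emph{$\nu$-partition} $\cP$ of $G$ consists of connected induced
subgraphs $P_1,\dots,P_\nu$, called domains, such that each vertex $i$
lies in exactly one domain $P_{k(i)}$. An edge between different domains
is a \emph{cut edge}, and is written $e=(i,j)$ with $i<j$. We denote the
number of cut edges by $\phi$ and put
\[
  \eta=\phi-(\nu-1).
\]
The partition is \emph{bipartite} if the domains can be given signs
$s_k=\pm1$ so that every cut edge joins domains of opposite signs.

The \emph{Morse index} and the \emph{nullity} of a critical point of a
smooth function are the numbers of negative and of zero eigenvalues of
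its Hessian. By Sylvester's law of inertia they are the same in all
local coordinates.

\subsection{The Schr\"odinger operator}

A Schr\"odinger operator, or Hamiltonian, on $G$ is a matrix $H=-A+Q$,
where $A$ is the adjacency matrix and the potential $Q$ is any real
diagonal matrix. Its eigenvalues are $\lambda_1\le\dots\le\lambda_V$.
The \emph{position} of an eigenvalue $\lambda$ is the least $n$ with
$\lambda_n=\lambda$. We need two standard facts.

\begin{enumerate}
\item[(a)] (Perron--Frobenius \cite[Chapter 8]{HJ}.) On a connected
graph the lowest eigenvalue is simple and has a strictly positive
eigenvector, the ground state. By orthogonality, every eigenvector of
constant sign is a multiple of it.
\item[(b)] (\cite[Chapter II]{Kato}.) A simple eigenvalue $E$ of a
smoothly varying real symmetric matrix $M$ varies smoothly, its unit
eigenvector $g$ can locally be chosen smoothly, and $dE=\ip{g}{(dM)g}$.
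\end{enumerate}

\subsection{Nodal domains}

Let $f\in\R^V$ have no zero components. Deleting the edges with
$f_if_j<0$ splits $G$ into the \emph{nodal domains} of $f$. They form a
bipartite partition, the \emph{nodal partition} of $f$. Whenever we
speak of the nodal partition of a vector, it is understood that none of
its components vanish. Following \cite{BRS}, such an eigenvector is
called \emph{non-degenerate} if, in addition, its eigenvalue is simple.

\section{Cut edges and the parameter dependent
Hamiltonian}\label{sec:ham}

Fix a partition $\cP$ and attach a real parameter $\alpha_e\ne0$ to each
cut edge. The Hamiltonian $H(\alpha)$ of \cite{BRS}, whose construction
goes back to \cite{B08}, is obtained from $H$ by deleting each cut edge
$e=(i,j)$ and adding $-\alpha_e$ to the potential at $i$ and
$-1/\alpha_e$ to the potential at $j$. In terms of quadratic forms,
\begin{equation}\label{eq:form}
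  \ip{x}{H(\alpha)x}=\ip{x}{Hx}
  -\sum_{e=(i,j)\ \mathrm{cut}}\frac{(x_j-\alpha_ex_i)^2}{\alpha_e}.
\end{equation}
Taking the gradient in $x$, we see that
\begin{equation}\label{eq:same}
  H(\alpha)f=Hf\qquad\text{if $f_j=\alpha_ef_i$ on every cut edge.}
\end{equation}

The matrix $H(\alpha)$ is a direct sum of Schr\"odinger operators on the
domains. Let $E_k(\alpha)$ be the lowest eigenvalue of the block on
$P_k$, and let $g^k(\alpha)$ be its positive unit ground state, extended
by zero to $G$. By (a) and (b), both are smooth in $\alpha$. We
abbreviate $g_i=g^{k(i)}_i(\alpha)>0$.

\begin{definition}
The set of \emph{equipartitions} is
\[
  \cQ=\bigl\{\alpha\in(\R\setminus\{0\})^\phi:\
  E_1(\alpha)=\dots=E_\nu(\alpha)\bigr\}.
\]
The \emph{equipartition energy} $\Lambda:\cQ\to\R$ is the common value
of the $E_k$. The part of $\cQ$ where all $\alpha_e<0$ is denoted by
$\cQ_-$.
\end{definition}

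\begin{lemma}\label{lem:sign}
A relation $\sum_kc_k\,dE_k=0$ holds at a point $\alpha$ if and only if
\begin{equation}\label{eq:balance}
  c_{k(j)}\,g_j^2=\alpha_e^2\,c_{k(i)}\,g_i^2
  \qquad\text{on every cut edge } e=(i,j).
\end{equation}
In that case the $c_k$ are all positive, all negative or all zero.
\end{lemma}

\begin{proof}
By (b), $\sum_kc_k\,\partial E_k/\partial\alpha_e
=-c_{k(i)}g_i^2+c_{k(j)}g_j^2/\alpha_e^2$, which gives
\eqref{eq:balance}. This equation forces the coefficients of adjacent
domains to have the same sign or to vanish together, and $G$ is
connected.
\end{proof}

\section{Critical partitions -- the main theorem and its
proof}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\cP$ be a bipartite $\nu$-partition of $G$.
\begin{enumerate}
\item[(i)] If $\cQ$ is not empty, it is a smooth $\eta$-dimensional
submanifold of $\R^\phi$.
\item[(ii)] The formula $\alpha^c_e=f_j/f_i$ is a bijection between the
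eigenvectors $f$ of $H$ with nodal partition $\cP$, taken up to a scalar
factor, and the critical points $\alpha^c$ of $\Lambda$ on $\cQ_-$. The
eigenvalue of $f$ is $\Lambda(\alpha^c)$.
\item[(iii)] If this eigenvalue has position $n$ and multiplicity $r$,
then the critical point $\alpha^c$ has Morse index $n-\nu$ and nullity
$r-1$.
\end{enumerate}
In particular, non-degenerate eigenvectors correspond exactly to
non-degenerate critical points, and the Morse index is the nodal
deficiency.
\end{theorem}

Part (i) is proved by transversality, as in \cite{BKS}, and part (ii) by
the Lagrange multiplier argument of \cite{BRS}. The new step is in
part (iii).

\begin{proof}
(i) The set $\cQ$ is defined by the $\nu-1$ equations $E_k-E_\nu=0$,
$k<\nu$. A linear relation among their differentials is a relation
$\sum_kc_k\,dE_k=0$ with $\sum_kc_k=0$, so it is trivial by
Lemma~\ref{lem:sign}. The implicit function theorem applies.

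\smallskip
(ii) By the Lagrange multiplier rule, a point $\alpha^c\in\cQ_-$ is
critical if and only if $dE_\nu$ is a combination of the $dE_k-dE_\nu$
there, that is,
\begin{equation}\label{eq:lagrange}
  \sum_kc_k\,dE_k(\alpha^c)=0
  \qquad\text{for some $c$ with }\sum_kc_k=1 .
\end{equation}
Such a $c$ is unique by the independence just proved, and all $c_k>0$ by
Lemma~\ref{lem:sign}. The vector
\begin{equation}\label{eq:f}
  f=\sum_ks_k\sqrt{c_k}\;g^k(\alpha^c)
\end{equation}
has nodal partition $\cP$, and \eqref{eq:balance} reads
$(f_j/f_i)^2=(\alpha^c_e)^2$. Both $f_j/f_i$ and $\alpha^c_e$ are
negative, so they are equal. By \eqref{eq:same},
$Hf=H(\alpha^c)f=\Lambda(\alpha^c)f$.

Conversely, let $Hf=\lambda f$, where $f$ is a unit vector with nodal
partition $\cP$, and put $\alpha^c_e=f_j/f_i<0$. Then
$H(\alpha^c)f=\lambda f$ by \eqref{eq:same}. As $f$ has constant sign on
each domain, (a) shows that all $E_k(\alpha^c)=\lambda$ and that $f$ or
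$-f$ has the form \eqref{eq:f} with $\sum_kc_k=1$. Squaring
$f_j=\alpha^c_ef_i$ gives \eqref{eq:balance}, and hence
\eqref{eq:lagrange}. The two constructions are inverse to each other.

\smallskip
(iii) Let $c$ and $f$ be as in \eqref{eq:lagrange} and \eqref{eq:f}.
After adding a constant to the potential we may assume that
$\Lambda(\alpha^c)=0$, so that $Hf=0$. We expand
\[
  F(x,\alpha)=\ip{x}{H(\alpha)x}
\]
about the point $(f,\alpha^c)$ in two ways. Put $a=\alpha-\alpha^c$, and
let $O_3$ stand for terms of order at least three at this point.

\smallskip
\emph{First expansion.} Let $u=x-f$ and
$y_e=u_j-\alpha^c_eu_i-f_ia_e$. Since $f_i\ne0$, we can use $(u,y)$ as
coordinates in place of $(u,a)$. By \eqref{eq:form},
\begin{equation}\label{eq:first}
  F=\ip{u}{Hu}+\sum_e\frac{y_e^2}{|\alpha^c_e|}+O_3 .
\end{equation}
Thus $(f,\alpha^c)$ is a critical point of $F$, of index $n-1$ and
nullity $r$.

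\smallskip
\emph{Second expansion.} By the Gram--Schmidt process, complete
$g^1(\alpha),\dots,g^\nu(\alpha)$ to an orthonormal basis of $\R^V$
which is smooth in $\alpha$ near $\alpha^c$. Let
$(t,w)\in\R^\nu\times\R^{V-\nu}$ be the components of $x$ in this basis,
and put $p_k=t_k^2-c_k$. At $(f,\alpha^c)$ we have $w=0$ and
$t_k^2=c_k>0$, so $(p,w,a)$ are local coordinates centered there. Since
the $g^k(\alpha)$ are eigenvectors of $H(\alpha)$,
\begin{equation}\label{eq:exact}
  F=L(\alpha)+\sum_{k=1}^{\nu}p_kE_k(\alpha)+\ip{w}{K(\alpha)w},
  \qquad L=\sum_{k=1}^{\nu}c_kE_k,
\end{equation}
where $K(\alpha)$ is the matrix of $H(\alpha)$ on their orthogonal
complement. The matrix $K(\alpha^c)$ is positive definite, because $0$
is the simple lowest eigenvalue of each block of $H(\alpha^c)$.

Let $z_k=dE_k(\alpha^c)\,a$ be the linear part of $E_k$. By
\eqref{eq:lagrange}, $\sum_kc_kz_k=0$. Hence the tangent space
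$\{z_1=\dots=z_\nu\}$ of $\cQ$ is given by $z=0$, where
$z=(z_1,\dots,z_{\nu-1})$. These $\nu-1$ linear forms are independent by
Lemma~\ref{lem:sign}, and we complete them to linear coordinates
$(z,\xi)$, $\xi\in\R^\eta$, for $a$. Both $L$ and $dL$ vanish at
$\alpha^c$, and $L=\Lambda$ on $\cQ$. The quadratic part of $L$,
restricted to the tangent space $z=0$, is therefore the quadratic part
$h(\xi)$ of $\Lambda$. In other words,
\[
  L=h(\xi)+\sum_{k<\nu}z_k\,b_k(z,\xi)+O_3
\]
for some linear forms $b_k$. Substitute this in \eqref{eq:exact} and
eliminate $z_\nu$ by $\sum_kc_kz_k=0$:
\begin{equation}\label{eq:second}
  F=h(\xi)+\sum_{k<\nu}z_kv_k+\ip{w}{K(\alpha^c)w}+O_3,
  \qquad v_k=p_k-\frac{c_k}{c_\nu}\,p_\nu+b_k(z,\xi).
\end{equation}
We can use $v_k$ as a coordinate in place of $p_k$ for $k<\nu$. In the
coordinates $(\xi,z,v,w,p_\nu)$, each product $z_kv_k$ contributes one
positive and one negative square, the term in $w$ is positive definite,
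and $p_\nu$ is absent from the quadratic part. So if $\Lambda$ has index
$\mu$ and nullity $\mu_0$ at $\alpha^c$, then $F$ has index $\mu+\nu-1$
and nullity $\mu_0+1$.

\smallskip
Comparing the two counts, we obtain $\mu=n-\nu$ and $\mu_0=r-1$.
\end{proof}

No nodal bound was used above, nor was it assumed that $\eta>0$. We can
therefore deduce Courant's inequality, the lower bound of
\cite[Theorem 3.4]{BRS} and the result on tree partitions
\cite[Theorem 4.2]{BRS}.

\begin{corollary}
In the notation of Theorem~\ref{thm:main}, $n+(r-1)-\eta\le\nu\le n$. If
$\eta=0$, then $\cQ_-$ has at most one point, and such a point comes
from a non-degenerate eigenvector with $n=\nu$.
\end{corollary}

\begin{proof}
The index is non-negative, and the sum of the index and the nullity is
at most $\eta$. If $\eta=0$, every point of $\cQ_-$ is critical, with
$n=\nu$ and $r=1$. It is thus determined by the eigenvector of the
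simple eigenvalue $\lambda_\nu$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.3]{BRS} the eigenvector attached to a critical point
is described as non-degenerate. That paper considers only such
eigenvectors, and simplicity of the eigenvalue has to be read as an
assumption, for it does not follow from criticality. Take the cycle on
$1,2,3,4$ with $Q=0$ and domains $\{1,2\}$, $\{3,4\}$, and put
$\rho=\alpha_{(1,4)}\alpha_{(2,3)}$. For negative parameters the two
blocks have positive traces, and their determinants are $\rho-1$ and
$\rho^{-1}-1$. Hence $\cQ_-$ is the curve $\rho=1$, on which
$\Lambda\equiv0$. All its points are critical, but $0$ is a double
eigenvalue of $H$, whose spectrum is $-2,0,0,2$.
Theorem~\ref{thm:main} covers this case, with $n=\nu=r=2$.
\end{remark}

\begin{remark}
If the edges carry weights $m_e>0$, the term belonging to $e$ in
\eqref{eq:form}, in \eqref{eq:first} and in the derivative computed in
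Lemma~\ref{lem:sign} is multiplied by $m_e$. Nothing else changes.
\end{remark}

\begin{remark}
For a partition which need not be bipartite, let $H^{\cP}$ be $H$ with
the signs of the entries on cut edges reversed. Identity \eqref{eq:form}
remains true when its right-hand side is written with $H^{\cP}$ in place
of $H$ and $x_j+\alpha_ex_i$ in place of $x_j-\alpha_ex_i$. Repeat the
proof with all $s_k=1$, $\alpha^c_e=-f_j/f_i$ and
$y_e=u_j+\alpha^c_eu_i+f_ia_e$. It shows that the critical points on
$\cQ_-$ correspond to the strictly positive eigenvectors of $H^{\cP}$,
and that (iii) holds with $n$ and $r$ taken from the spectrum of
$H^{\cP}$. When $H$ is the graph Laplacian, $H^{\cP}$ is the partition
Laplacian, and for simple eigenvalues this statement is due to Menzel
\cite[Theorem 1.1]{Men}. Our comparison with that work concerns the
statement only, not its proof.
\end{remark}

\end{document}
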